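\documentclass{article}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\dv}{\operatorname{div}}
\begin{document}

\title{\textit{On the comparison of Poincar\'e--Sobolev constants\\ in convex domains}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For $p>1$ and $0<q\leq p$ let
\[
\Lambda_{p,q}(\Omega):=\inf\left\{  \frac{1}{|\Omega|}\int_{\Omega}|\nabla\phi|^{p}\dd x:
\phi\in W_{0}^{1,p}(\Omega),\ \frac{1}{|\Omega|}\int_{\Omega}|\phi|^{q}\dd x=1\right\},
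\]
where $\Omega\subset\mathbb{R}^{N}$ is a bounded convex domain, and let
$\Lambda_{p,0}(\Omega)$ be the limit as $q\rightarrow0^{+}$. Denote by
$\ell_{p,q}(\Omega)$ the length of the interval that has the same constant, and
put $a=pq/(p-q)$. We prove that $\ell_{p,q}(\Omega)$ is a nondecreasing function
of both $p$ and $a$. In the opposite direction, we obtain
\[
\ell_{p,q}(\Omega)\geq\ell_{p,p}(\Omega)\prod_{j=2}^{N}\Big(1+\frac{a}{j}\Big)^{-\frac{1}{a}}.
\]
Thin slabs and thin cones show that these inequalities are optimal. As a
consequence we find, for every $p$ and $N$, the infimum and the supremum of the
P\'olya functional of the $p$-Laplacian on convex domains. We also find the infimum
of the mean-to-max ratio of the $p$-torsion function, and the optimal bounds for the
constant of a log-Sobolev type inequality in terms of the first eigenvalue.
\end{abstract}

\section{Introduction}

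Throughout the paper $\Omega$ is a bounded convex domain of $\mathbb{R}^{N}$,
$N\geq2$, $1<p<\infty$ and $p'=p/(p-1)$. We write $\av{f}$ for the mean value of
a function over its domain. For $0<q\leq p$ we set
\begin{equation}
\Lambda_{p,q}(\Omega):=\inf\left\{  \frac{\av{|\nabla\phi|^{p}}}{\av{|\phi|^{q}}^{p/q}}:
0\neq\phi\in W_{0}^{1,p}(\Omega)\right\}  . \label{Lam}
\end{equation}
Thus $\Lambda_{p,p}(\Omega)$ is the first Dirichlet eigenvalue
$\lambda_{p}(\Omega)$ of the $p$-Laplacian, and
$\Lambda_{p,1}(\Omega)=\av{w}^{1-p}$, where $w\in W_{0}^{1,p}(\Omega)$ is the
$p$-torsion function: $-\Delta_{p}w=1$.

Ercole and Pereira \cite{EP} used the monotonicity of (\ref{Lam}) in $q$ to study
\[
\Lambda_{p,0}(\Omega):=\lim_{q\rightarrow0^{+}}\Lambda_{p,q}(\Omega),
\]
which is $\mu(\Omega)/|\Omega|$ in their notation. They turned the power means into
logarithmic integrals, and they proved that the limit is finite by means of a cone
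function, whose geometric mean is $e^{-1-\frac12-\cdots-\frac1N}$. For smooth domains
they identified $\Lambda_{p,0}(\Omega)^{-1}$ as the best constant $C$ in
$\exp\av{\log|\phi|^{p}}\leq C\av{|\nabla\phi|^{p}}$, with an extremal solving a
singular equation $-\Delta_{p}v=c/v$.

Here we take up the monotonicity in $q$ for another problem: to find
the best constants that compare the numbers (\ref{Lam}) with one another in the class of
convex domains. Its best known instance is the optimization of the P\'olya functional
$\lambda_{p}(\Omega)\av{w}^{p-1}$. The answer is simplest in terms of
\[
\ell_{p,q}(\Omega):=\left(  \frac{\Lambda_{p,q}(I)}{\Lambda_{p,q}(\Omega)}\right)
^{\frac{1}{p}}\qquad\mathrm{and}\qquad a=a(p,q):=\frac{pq}{p-q}\in\lbrack0,\infty],
\]
where $I=(0,1)$ and $0\leq q\leq p$. The number $\ell_{p,q}(\Omega)$ is the length of
the interval whose constant equals that of $\Omega$.

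Our first result is the monotonicity in two parameters
\begin{equation}
\ell_{p_{1},q_{1}}(\Omega)\leq\ell_{p_{2},q_{2}}(\Omega)\quad\mathrm{whenever}\quad
p_{1}\leq p_{2}\ \ \mathrm{and}\ \ a(p_{1},q_{1})\leq a(p_{2},q_{2}). \label{mono}
\end{equation}
The second one is the reverse inequality
\begin{equation}
\ell_{p,q}(\Omega)\geq c_{N}(a)\,\ell_{r,r}(\Omega)\quad\mathrm{for}\ 1<r\leq p,\qquad
c_{N}(a):=\prod_{j=2}^{N}\Big(1+\frac{a}{j}\Big)^{-\frac{1}{a}}, \label{rev}
\end{equation}
with $c_{N}(0):=e^{-\frac12-\cdots-\frac1N}$ and $c_{N}(\infty):=1$.

Both are optimal for every admissible choice of the exponents. Let
$\pi_{p}^{p}:=\lambda_{p}(I)$. Comparing $q=1$ with $q=p$ we obtain the sharp bounds
\begin{equation}
K_{p}\prod_{j=2}^{N}\Big(\frac{j}{j+p'}\Big)^{p-1}\leq\lambda_{p}(\Omega)\av{w}^{p-1}\leq
K_{p}:=\frac{\pi_{p}^{p}}{2^{p}(p'+1)^{p-1}}. \label{polya}
\end{equation}
Behind (\ref{rev}) lies a sharp estimate of all the moments of the extremals of
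(\ref{Lam}) from below. For the $p$-torsion function it gives
\begin{equation}
\frac{\av{w}}{\Vert w\Vert_{\infty}}\geq p'\prod_{j=1}^{N}\frac{j}{j+p'}. \label{mtm}
\end{equation}

For $p=2$, (\ref{polya}) was conjectured in \cite{BFNT,BBP}, and the planar case of
(\ref{mtm}) in \cite{HLP}. These conjectures were settled in 2026, by Deng \cite{Deng}
in the plane and, in all dimensions, with the completion of the proof in \cite{Sharp}.
Quantitative forms of the two lower bounds are in \cite{Quant}. Also in 2026, Della
Pietra \cite{DP} proved that $\ell_{p,p}(\Omega)$ is strictly increasing in $p$, which
settled a conjecture of Parini. This is the case $a=\infty$ of (\ref{mono}). We claim no
novelty for these particular cases.

To our knowledge, the rest of (\ref{mono})--(\ref{mtm}) is new. For $p\neq2$ the P\'olya
functional was studied by Briani, Buttazzo and Prinari \cite{BrBP}. A non-optimal form of
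(\ref{mtm}) is due to Della Pietra, Gavitone and Guarino Lo Bianco \cite{DGG}, and Briani
and Bucur \cite[Remark 5.2]{BB} record the optimal constant as unknown. For sharp
comparisons of a single constant $\Lambda_{p,q}(\Omega)$ with geometric quantities see
\cite{BM,PP}.

Differentiating with respect to the exponents reduces (\ref{mono}) to two logarithmic
inequalities for an extremal $u$. We derive them from a transfer principle
(Proposition \ref{transfer}), which is our main tool: an integral inequality that is
concave in $|\nabla u|^{p}$ and holds on intervals also holds on convex domains. The
same principle allows us to compare $u$ with the cone function of \cite{EP}. Vector
fields built from one-dimensional solutions were used, together with a concavity
property of the first eigenfunction, in \cite{DP}. The lemmas of Section \ref{S1} adapt
known techniques, which are credited there.

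The last subsection computes the limits of $\ell_{p,q}$ along thin slabs and thin cones,
and deduces the optimality of all the constants. There we also give the sharp two-sided
estimate of $\Lambda_{p,0}(\Omega)$ in terms of $\lambda_{p}(\Omega)$.

\section{Preliminaries\label{S1}}

This section collects the properties of the constants (\ref{Lam}) and of their extremals
that are needed later.

\begin{lemma}
\label{cont}The function $(p,q)\mapsto\Lambda_{p,q}(\Omega)$ is continuous on
$\{p>1,\ 0<q\leq p\}$.
\end{lemma}

\begin{proof}
It is upper semicontinuous, being an infimum over $C_{c}^{\infty}(\Omega)$ of continuous
functions. Let $(p_{j},q_{j})\rightarrow(p,q)$ and take extremals $\phi_{j}$ with
$\av{|\nabla\phi_{j}|^{p_{j}}}=1$. A subsequence converges to some $\phi$, weakly in
$W_{0}^{1,r}(\Omega)$ for all $1<r<p$ and strongly in $L^{s}(\Omega)$ for some $s>p$.
Then $\av{|\nabla\phi|^{p}}\leq1$, and $\phi\in W_{0}^{1,p}(\Omega)$ because
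$\partial\Omega$ is Lipschitz. Since
$\av{|\phi_{j}|^{q_{j}}}\rightarrow\av{|\phi|^{q}}$, lower semicontinuity follows.
\end{proof}

\medskip
Now let $0<q<p$ and $\gamma:=p/(p-q)$, so that $a=\gamma q$ and $1/a=1/q-1/p$. The
functional
\[
\phi\in W_{0}^{1,p}(\Omega)\mapsto\int_{\Omega}\Big(\frac{1}{p}|\nabla\phi|^{p}-\frac{1}{q}|\phi|^{q}\Big)\dd x
\]
has exactly one nonnegative minimizer $u$, since it is strictly convex as a function of
$|\phi|^{p}$ (see \cite{DS}). This function is an extremal of (\ref{Lam}), and
\begin{equation}
\av{|\nabla u|^{p}}=\av{u^{q}}=\Lambda_{p,q}(\Omega)^{-a/p}. \label{nehari}
\end{equation}
The minimizer in $t\Omega$ is $t^{\gamma}u(\cdot/t)$. It grows with the domain, as one
sees from uniqueness by testing with the maximum and the minimum of two minimizers.
Hence, if we choose smooth convex domains with
$\Omega_{j}\subset\Omega\subset(1+1/j)\Omega_{j}$, then $\Lambda_{p,q}$,
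$\Vert u\Vert_{\infty}$ and the means of the positive powers of $u$ pass to the limit.
It is therefore enough to prove our inequalities for smooth $\Omega$.

In that case $u\in C^{1}(\overline{\Omega})$,
$u\geq c\operatorname{dist}(\cdot,\partial\Omega)$ for some $c>0$, and
\begin{equation}
-\Delta_{p}u=u^{q-1}\quad\mathrm{in}\ \Omega \label{pde}
\end{equation}
in the weak sense. These facts are classical for $q\geq1$; for $q<1$ see
\cite{AFI,GST} and \cite[Lemma 3]{EP}. Moreover, $u$ is smooth where $\nabla u\neq0$.

We denote by $U$ the minimizer in $(-1,1)$. It is even, it decreases on $[0,1]$, and
\begin{equation}
|U'|^{p}=\Phi(U(0))-\Phi(U),\qquad\mathrm{where}\quad\Phi(t):=\frac{p'}{q}t^{q}. \label{first}
\end{equation}
Consequently, if $y$ is uniformly distributed in $(0,1)$, then $(U(y)/U(0))^{q}$ has the
beta distribution with parameters $(1/q,1/p')$. Integration of (\ref{first}) and
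(\ref{nehari}) give
\begin{equation}
\Lambda_{p,q}(I)=\frac{q}{p'}\left(  \frac{2}{q}B\Big(\frac{1}{q},\frac{1}{p'}\Big)\right)^{p}
\Big(1+\frac{q}{p'}\Big)^{\frac{p}{q}-1},\qquad
\ell_{p,q}(\Omega)=2\left(  \frac{\av{u^{q}}}{\av{U^{q}}}\right)  ^{\frac{1}{a}}, \label{formula}
\end{equation}
where $B$ is the Beta function.

\emph{In the lemmas below and in Proposition \ref{transfer} we assume that $0<q<p$, that
$\Omega$ is smooth, and that it has been translated and dilated so that}
\[
M:=\Vert u\Vert_{\infty}=u(0)=U(0).
\]
The one-dimensional solutions of height at most $M$ are then
$U_{h}(y):=h^{\gamma}U(y/h)$, with $0<h\leq1$. We set $v:=(u/M)^{1/\gamma}$ and
$V:=(U/M)^{1/\gamma}$. Both satisfy the singular equation
\begin{equation}
-\Delta_{p}v=\frac{c_{0}+b|\nabla v|^{p}}{v},\qquad c_{0}:=\gamma^{1-p}M^{q-p},\quad
b:=(\gamma-1)(p-1), \label{sing}
\end{equation}
which is invariant under $v\mapsto tv(\cdot/t)$. The value $b=0$ corresponds to the
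equation of \cite{EP}.

The next lemma is known for $q\geq1$ (see \cite{Sak,BMS}). We include a proof that covers
$q<1$. It combines the method of Korevaar and Kennington \cite{Kor,Ken} with a
penalization taken from \cite{JLM}.

\begin{lemma}
\label{conc}The function $v$ is concave.
\end{lemma}

\begin{proof}
Fix $\theta\in(0,1)$ and $t>1$, and let $\tilde{v}:=tv(\cdot/t)$. As $t$ is arbitrary, it
suffices to show that
$\theta v(x)+(1-\theta)v(y)\leq\tilde{v}(\theta x+(1-\theta)y)$ for
$x,y\in\overline{\Omega}$. Suppose that this fails. Then, for every $j>0$, the function
\[
\theta v(x)+(1-\theta)v(y)-\tilde{v}(z)-j|e|^{p'+2},\qquad e:=z-\theta x-(1-\theta)y,
\]
has a positive maximum on $\overline{\Omega}\times\overline{\Omega}\times t\overline{\Omega}$,
attained at some $(x,y,z)$. For large $j$ we have $z\in t\Omega$. We also have
$x,y\in\Omega$, because $v$ has infinite slope at $\partial\Omega$. Therefore
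\[
\nabla v(x)=\nabla v(y)=\nabla\tilde{v}(z)=\xi:=-j(p'+2)|e|^{p'}e.
\]

Assume that $e=0$. Then $\tilde{u}:=M\tilde{v}^{\gamma}$ satisfies
$\tilde{u}\geq\tilde{u}(z)-Cr^{p'+2}$ on $\partial B_{r}(z)$ for small $r$. But
$-\Delta_{p}\tilde{u}$ is bounded below by a positive constant near $z$. Comparison with
the $p$-torsion function of the ball gives
$\tilde{u}(z)\geq\min_{\partial B_{r}(z)}\tilde{u}+cr^{p'}$, a contradiction.

Hence $\xi\neq0$, and the functions are smooth near the three points. Put
$\bar{v}:=\theta v(x)+(1-\theta)v(y)$. Moving $x,y,z$ by $v(x)\eta$, $v(y)\eta$ and
$\bar{v}\eta$, with $\eta\in\mathbb{R}^{N}$, leaves $e$ unchanged. Thus
\[
\theta v(x)^{2}D^{2}v(x)+(1-\theta)v(y)^{2}D^{2}v(y)\leq\bar{v}^{2}D^{2}\tilde{v}(z).
\]
Take the trace against the positive definite matrix
$|\xi|^{p-2}\mathrm{Id}+(p-2)|\xi|^{p-4}\xi\otimes\xi$ and use (\ref{sing}). We get
$-\bar{v}\leq-\bar{v}^{2}/\tilde{v}(z)$, that is, $\bar{v}\leq\tilde{v}(z)$. This
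contradicts the positivity of the maximum.
\end{proof}

\medskip
It follows that the critical set of $u$ is the convex set $\{u=M\}$. By (\ref{pde}) it has
no interior, so it is a null set. In $\{u<M\}$ we define
\[
n:=-\frac{\nabla u}{|\nabla u|},\qquad H:=\dv n,\qquad\beta:=|\nabla u|^{p},\qquad
P:=\beta+\Phi(u).
\]
We have $H\geq0$, since the sets $\{u>t\}$ are convex. Equation (\ref{pde}) reads
$\partial_{n}|\nabla u|^{p-1}+|\nabla u|^{p-1}H=u^{q-1}$, and therefore
\begin{equation}
\partial_{n}P=-p'\beta H\leq0. \label{dP}
\end{equation}
The function $P$ and the following two lemmas go back, for the torsion problem, to Payne
\cite{Payne}; see also \cite{Sperb,DGG}.

\begin{lemma}
\label{grad}One has $|\nabla u|^{p}\leq\Phi(M)-\Phi(u)$ in $\Omega$. Moreover, the unit
ball is contained in $\Omega$, and $v(x)\geq V(|x|)$ for $|x|<1$.
\end{lemma}

\begin{proof}
Follow the ascending gradient line of $u$ from a point of $\{u<M\}$. Along it $P$ does not
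decrease, $u\rightarrow M$ and $\nabla u\rightarrow0$. This proves the first claim.

Let $U^{-1}$ be the inverse of $U|_{[0,1]}$. By (\ref{first}), the continuous function
$\psi:=U^{-1}(u)$ satisfies $|\nabla\psi|\leq1$ where $\psi>0$, so it is $1$-Lipschitz.
Since $\psi(0)=0$ and $\psi=1$ on $\partial\Omega$, the other claims follow.
\end{proof}

\begin{lemma}
\label{eig}One has $\ell_{p,p}(\Omega)\leq2$.
\end{lemma}

\begin{proof}
Let $E>0$ be a first eigenfunction of $(-1,1)$, with eigenvalue $\lambda$. We must show
that $\lambda_{p}(\Omega)\geq\lambda$.

On $[0,1)$ put $r:=(|E'|/E)^{p-1}$ and $s:=(|U'|/U)^{p-1}$. Both vanish at $0$, blow up
at $1$, and
\[
r'=\lambda+(p-1)r^{p'},\qquad s'=U^{q-p}+(p-1)s^{p'}.
\]
If $\tau(x):=\int_{x}^{\infty}(\lambda+(p-1)z^{p'})^{-1}\dd z$, then $\tau(s)-\tau(r)$
vanishes at $0$ and at $1$. Its derivative has the sign of the decreasing function
$\lambda-U^{q-p}$. Hence $\tau(s)\geq\tau(r)$, that is, $s\leq r$. So $E/U$ is
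nonincreasing, and the same is true of $E^{p-1}/U^{q-1}$ and of
\[
\Big(\frac{E'(y)}{U'(y)}\Big)^{p-1}=\frac{\lambda\int_{0}^{y}E^{p-1}}{\int_{0}^{y}U^{q-1}}.
\]

Write $E=\Theta(U)$. We have shown that $\kappa:=(\Theta')^{p-1}$ is nondecreasing and
bounded on $(0,M)$. The equation of $E$ becomes
\[
\kappa(t)t^{q-1}-\kappa'(t)(\Phi(M)-\Phi(t))=\lambda\Theta(t)^{p-1}.
\]
Let $0\leq\eta\in C_{c}^{1}(\Omega)$. We test (\ref{pde}) with
$\eta\,\kappa(\min\{u,M-\varepsilon\})$, use Lemma \ref{grad}, and let
$\varepsilon\rightarrow0^{+}$. This gives
$-\Delta_{p}\Theta(u)\geq\lambda\Theta(u)^{p-1}$ weakly in $\Omega$. Since $\Theta(u)>0$,
Picone's inequality \cite{AH} yields $\lambda_{p}(\Omega)\geq\lambda$.
\end{proof}

\section{The main results\label{S2}}

We begin with the principle that transfers inequalities from intervals to $\Omega$.

\begin{proposition}
\label{transfer}Let $F(t,\beta)$ be continuous on $[0,M]\times\lbrack0,\infty)$ and
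concave in $\beta$, with $F_{\beta}$ continuous on $[0,M]\times(0,\infty)$. If
\[
\int_{0}^{h}F(U_{h},|U_{h}'|^{p})\dd y\geq0\quad\mathrm{for\ all}\ h\in(0,1],
\]
then $\int_{\Omega}F(u,|\nabla u|^{p})\dd x\geq0$.
\end{proposition}

\begin{proof}
For $0<s\leq M$ and $P\geq\Phi(s)$ define
\[
\chi(s,P):=\int_{0}^{s}\frac{F(t,P-\Phi(t))}{(P-\Phi(t))^{1/p}}\dd t.
\]
This function is $C^{1}$ where $P>\Phi(s)$. By (\ref{first}), the hypothesis means that
\begin{equation}
\chi(m,\Phi(m))\geq0\quad\mathrm{for\ all}\ m\in(0,M]. \label{hyp}
\end{equation}
From $\partial_{n}u=-\beta^{1/p}$ and (\ref{dP}) we obtain, in $\{u<M\}$,
\begin{equation}
\dv\big(\chi(u,P)\,n\big)=-F(u,\beta)+H\,(\chi-p'\beta\chi_{P}). \label{div}
\end{equation}

We claim that $\chi-p'\beta\chi_{P}\geq0$. Fix $s$ and regard $\chi$ as a function of
$\beta=P-\Phi(s)>0$. Then
$\chi-p'\beta\chi_{P}=-p'\beta^{1+1/p'}\partial_{\beta}(\beta^{-1/p'}\chi)$. For
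$0<t<s$ put $z:=\Phi(s)-\Phi(t)$. Euler's beta integral gives
\[
\frac{1}{\beta^{1/p'}(\beta+z)^{1/p}}=\omega\int_{0}^{z}\frac{\mathrm{d}y}{y^{1/p'}(z-y)^{1/p}(\beta+y)},
\qquad\omega:=\frac{\sin(\pi/p)}{\pi}.
\]
Using this formula, and then the concavity of $F$, we find
\begin{align*}
-\partial_{\beta}\frac{F(t,\beta+z)}{\beta^{1/p'}(\beta+z)^{1/p}}
&=\omega\int_{0}^{z}\frac{F(t,\beta+z)-(\beta+y)F_{\beta}(t,\beta+z)}{y^{1/p'}(z-y)^{1/p}(\beta+y)^{2}}\dd y\\
&\geq\omega\int_{0}^{z}\frac{F(t,z-y)}{y^{1/p'}(z-y)^{1/p}(\beta+y)^{2}}\dd y.
\end{align*}
Now integrate over $t\in(0,s)$ and exchange the integrals. If $m=m(y)$ is defined by
$\Phi(m)=\Phi(s)-y$, then $y<z$ means $t<m$, and $z-y=\Phi(m)-\Phi(t)$. Hence, by
(\ref{hyp}),
\[
-\partial_{\beta}(\beta^{-1/p'}\chi)\geq\omega\int_{0}^{\Phi(s)}
\frac{\chi(m,\Phi(m))}{y^{1/p'}(\beta+y)^{2}}\dd y\geq0,
\]
as claimed.

Since $H\geq0$, integration of (\ref{div}) over $\{s_{1}<u<s_{2}\}$, with
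$0<s_{1}<s_{2}<M$, yields
\[
\int_{\{s_{1}<u<s_{2}\}}F(u,\beta)\dd x\geq\int_{\{u=s_{2}\}}\chi\dd S-\int_{\{u=s_{1}\}}\chi\dd S.
\]
Both surfaces are convex, so their areas do not exceed that of $\partial\Omega$. By Lemma
\ref{grad}, $\Phi(u)\leq P\leq\Phi(M)$. Thus $|\chi|\leq Cs_{1}^{1-q/p}$ on
$\{u=s_{1}\}$. By dominated convergence, $\chi$ tends uniformly to
$\chi(M,\Phi(M))\geq0$ on $\{u=s_{2}\}$ as $s_{2}\rightarrow M$. We conclude by letting
$s_{1}\rightarrow0$ and $s_{2}\rightarrow M$.
\end{proof}

\medskip
For a bounded function $f\geq0$ with $\av{f}>0$ let
\[
\Ent(f):=\frac{\av{f\log f}}{\av{f}}-\log\av{f}.
\]
This quantity does not change if $f$ is multiplied by a constant or its domain is dilated.
It is the derivative of the logarithm of a power mean:
\begin{equation}
\frac{\partial}{\partial(1/r)}\log\av{f^{r}}^{1/r}=-\Ent(f^{r}). \label{der}
\end{equation}

\begin{lemma}
\label{logs}Let $D:=\Ent(u^{q})-\Ent(U^{q})$ and
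$D^{\ast}:=\Ent(|\nabla u|^{p})-\Ent(|U'|^{p})$. Then $D\geq0$ and $D\geq D^{\ast}$.
\end{lemma}

\begin{proof}
Put $A:=\av{u^{q}}$ and $A_{h}:=\av{U_{h}^{q}}$. First take
\[
F(t,\beta)=t^{q}\log(t^{q}/A)-(\Ent(U^{q})+1)t^{q}+A.
\]
Its mean along $U_{h}$ is $A_{h}\log(A_{h}/A)-A_{h}+A\geq0$. Its mean along $u$ is $AD$.
Proposition \ref{transfer} gives $D\geq0$.

Next take
\[
F(t,\beta)=t^{q}\log t^{q}-\beta\log\beta-\big(\Ent(U^{q})-\Ent(|U'|^{p})\big)t^{q},
\]
which is concave in $\beta$. Recall from (\ref{nehari}) that $\av{|U_{h}'|^{p}}=A_{h}$
and $\av{|\nabla u|^{p}}=A$. So the mean of $F$ is $0$ along each $U_{h}$, and it is
$A(D-D^{\ast})$ along $u$. Hence $D\geq D^{\ast}$.
\end{proof}

\begin{theorem}
\label{main1}Let $\Omega$ be a bounded convex domain, $1<p_{1}\leq p_{2}<\infty$ and
$0\leq q_{i}\leq p_{i}$. If $a(p_{1},q_{1})\leq a(p_{2},q_{2})$, then
$\ell_{p_{1},q_{1}}(\Omega)\leq\ell_{p_{2},q_{2}}(\Omega)$.
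\end{theorem}

\begin{proof}
We may assume that $0<q_{i}<p_{i}$. The other cases follow by letting $a(p_{i},q_{i})$
tend to $0$ or $\infty$ with $p_{i}$ fixed, in view of Lemma \ref{cont} and the
definition of $\Lambda_{p,0}$. We may also assume that $\Omega$ is smooth.

Join the two pairs by a path $(p(s),q(s))$, $0\leq s\leq1$, along which $1/p$ and $1/q$
are affine in $s$. By hypothesis, the derivatives $\alpha$ of $1/p$ and $\delta$ of
$1/a=1/q-1/p$ are nonpositive constants. For a Lipschitz function $\phi\neq0$ that
vanishes on the boundary of its domain, let
\[
Q_{\phi}(s):=\log\av{|\nabla\phi|^{p(s)}}^{1/p(s)}-\log\av{|\phi|^{q(s)}}^{1/q(s)}.
\]
By (\ref{der}),
$Q_{\phi}'=-\alpha\Ent(|\nabla\phi|^{p})+(\alpha+\delta)\Ent(|\phi|^{q})$.

Fix $s_{0}\in\lbrack0,1]$, and let $u$ and $U$ correspond to $(p(s_{0}),q(s_{0}))$. The
function $R(s):=p^{-1}\log\Lambda_{p,q}(I)$ is smooth, by (\ref{formula}). We have
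$R\leq\log2+Q_{U}$ with equality at $s_{0}$, also on a slight extension of the path.
Therefore $R'(s_{0})=Q_{U}'(s_{0})$. Likewise,
\[
\log\ell_{p(s),q(s)}(\Omega)\geq R(s)-Q_{u}(s),
\]
with equality at $s_{0}$. By Lemma \ref{logs}, the derivative of the right-hand side at
$s_{0}$ is
\[
-\alpha(D-D^{\ast})-\delta D\geq0.
\]
So the continuous function $s\mapsto\log\ell_{p(s),q(s)}(\Omega)$ has a nonnegative lower
right Dini derivative at every point of $[0,1)$. It is therefore nondecreasing.
\end{proof}

\subsection{Bounding the mean-to-max ratio}

The cone function of \cite[Lemma 6]{EP} exceeds the level $t$ on a fraction $(1-t)^{N}$
of the domain. By concavity, so does $v$. This is not enough for a sharp result, and we
shall prove that $v$ still dominates the cone after multiplication by a suitable random
factor less than one.

Let $Y$ be a random variable such that $Y^{a}$ has the beta distribution with parameters
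$(1/a,1/p)$. Let $y$ be uniform in $(0,1)$ and independent of $Y$. Then $V(y)^{a}$ has
the beta distribution with parameters $(1/a+1/p,1/p')$. Multiplying the moments, we get
\begin{equation}
\av{V^{k}}\,\mathbb{E}Y^{k}=\frac{1}{k+1}\quad\mathrm{for}\ k\geq0, \label{unif}
\end{equation}
which says that $V(y)Y$ is uniform in $(0,1)$.

\begin{lemma}
\label{cone}Let $x$ be uniform in $\Omega$ and independent of $Y$, and let $Z:=v(x)Y$.
Then
\[
\Psi(t):=\mathbb{P}(Z>t)\geq(1-t)^{N}\quad\mathrm{for}\ 0\leq t\leq1.
\]
\end{lemma}

\begin{proof}
For $g\geq0$ set $\sigma(g):=\max_{0\leq y\leq1}(V(y)+gy)$. By (\ref{sing}), on $[0,1)$ we
have $(|V'|^{p-1})'=(c_{0}+b|V'|^{p})/V$. Hence $|V'|^{p-1}$ is increasing and convex; it
vanishes at $0$ and blows up at $1$. The maximum defining $\sigma(g)$ is attained where
$|V'(y)|=g$, and
\[
\frac{\mathrm{d}\sigma}{\mathrm{d}(g^{p})}=\frac{y}{p|V'(y)|^{p-1}}
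\]
is nonincreasing in $y$. Thus $\sigma$ is a concave function of $g^{p}$. Moreover,
$V_{h}(y):=hV(y/h)$ satisfies $\partial_{h}V_{h}=\sigma(|V_{h}'|)$.

By Lemmas \ref{conc} and \ref{grad}, for $x\in\Omega$ and $|z|<1$,
\[
v(x)+\nabla v(x)\cdot(z-x)\geq v(z)\geq V(|z|).
\]
Optimizing in $z$ we get $v-x\cdot\nabla v\geq\sigma(|\nabla v|)$. Let $G\in C^{1}([0,1])$
be nondecreasing and zero near $0$, and put
\[
\mathcal{B}(s,g):=NG(s)+sG'(s)-G'(s)\sigma(g).
\]
Since $\int_{\Omega}\dv(G(v)x)\dd x=0$, we obtain
\begin{equation}
\int_{\Omega}\mathcal{B}(v,|\nabla v|)\dd x\geq0. \label{B}
\end{equation}

Let us compute the corresponding integral in one dimension. Put
\[
\overline{G}(h):=\int_{0}^{h}G(V_{h})\dd y=h\int_{0}^{1}G(hV)\dd y.
\]
Differentiating the first expression gives
$\overline{G}'=\int_{0}^{h}G'(V_{h})\sigma(|V_{h}'|)\dd y$. Differentiating the second
gives $h\overline{G}'-\overline{G}=\int_{0}^{h}V_{h}G'(V_{h})\dd y$. Hence
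\begin{equation}
\int_{0}^{h}\mathcal{B}(V_{h},|V_{h}'|)\dd y=(N-1)\overline{G}(h)-(1-h)\overline{G}'(h). \label{B1}
\end{equation}

Now take $\phi$ with $\phi(0)=0$ and $0\leq\phi'\in C_{c}^{\infty}((0,1))$. Set
$\zeta(t):=N\phi(t)-(1-t)\phi'(t)$, and choose
\[
G(s):=\mathbb{E}\phi(sY),\qquad K(s):=\mathbb{E}\zeta(sY).
\]
By (\ref{unif}), $\overline{G}(h)=\int_{0}^{h}\phi$ and
$\int_{0}^{h}K(V_{h})\dd y=\int_{0}^{h}\zeta$. The last integral equals
$(N-1)\int_{0}^{h}\phi-(1-h)\phi(h)$, which is the right-hand side of (\ref{B1}).
Therefore
\[
F(t,\beta):=K(s)-\mathcal{B}\Big(s,\frac{s}{\gamma t}\beta^{1/p}\Big),\qquad
s:=(t/M)^{1/\gamma},
\]
has integral zero along every $U_{h}$. It vanishes for $t$ near $0$, and it is concave in
$\beta$ because $G'\geq0$. Proposition \ref{transfer} and (\ref{B}) give
$\int_{\Omega}K(v)\dd x\geq0$, that is, $\mathbb{E}\zeta(Z)\geq0$.

Since $Y$ has a density, $\Psi$ is absolutely continuous, and we have proved that
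\[
\int_{0}^{1}\phi'(t)\big(N\Psi(t)+(1-t)\Psi'(t)\big)\dd t\geq0
\]
for every such $\phi$. So $\Psi(t)/(1-t)^{N}$ is nondecreasing. Its value at $0$ is $1$.
\end{proof}

\begin{theorem}
\label{main2}Let $\Omega$ be a bounded convex domain and $0<q<p$. For every $s>0$,
\[
\frac{\av{u^{s}}}{\Vert u\Vert_{\infty}^{s}}\geq
\frac{B\big(\frac{1+s}{q},\frac{1}{p'}\big)}{B\big(\frac{1}{q},\frac{1}{p'}\big)}
\prod_{j=2}^{N}\frac{j}{j+\gamma s}.
\]
\end{theorem}

\begin{proof}
We may assume that $\Omega$ is smooth and normalized as in Section \ref{S1}. For $k>0$,
Lemma \ref{cone} yields
\[
\av{v^{k}}\,\mathbb{E}Y^{k}=\mathbb{E}Z^{k}\geq k\int_{0}^{1}t^{k-1}(1-t)^{N}\dd t
=\prod_{j=1}^{N}\frac{j}{j+k}.
\]
By (\ref{unif}) this is the same as
\begin{equation}
\av{v^{k}}\geq\av{V^{k}}\prod_{j=2}^{N}\frac{j}{j+k}. \label{mom}
\end{equation}
For $k=\gamma s$ the mean $\av{V^{k}}$ is the quotient of Beta functions in the statement.
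\end{proof}

\begin{theorem}
\label{main3}Let $\Omega$ be a bounded convex domain, $1<r\leq p$ and $0\leq q\leq p$. Then
$\ell_{p,q}(\Omega)\geq c_{N}(a)\,\ell_{r,r}(\Omega)$.
\end{theorem}

\begin{proof}
As before, we may assume that $0<q<p$ and that $\Omega$ is smooth and normalized. We use
(\ref{formula}), (\ref{mom}) with $k=a$, Lemma \ref{eig} and Theorem \ref{main1}, in this
order:
\[
\ell_{p,q}(\Omega)=2\left(  \frac{\av{v^{a}}}{\av{V^{a}}}\right)  ^{\frac{1}{a}}
\geq2c_{N}(a)\geq c_{N}(a)\,\ell_{p,p}(\Omega)\geq c_{N}(a)\,\ell_{r,r}(\Omega).
\]
\end{proof}

\subsection{Asymptotics for thin slabs and thin cones}

Write $x=(x',y)\in\mathbb{R}^{N-1}\times\mathbb{R}$ and consider
\[
S_{\varepsilon}:=\{|x'|<1,\ |y|<\varepsilon\},\qquad
C_{\varepsilon}:=\{|x'|+|y|/\varepsilon<1\}.
\]

\begin{proposition}
\label{thin}For all $p>1$ and $0\leq q\leq p$,
\[
\lim_{\varepsilon\rightarrow0^{+}}\frac{\ell_{p,q}(S_{\varepsilon})}{2\varepsilon}=1
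\qquad\mathrm{and}\qquad
\lim_{\varepsilon\rightarrow0^{+}}\frac{\ell_{p,q}(C_{\varepsilon})}{2\varepsilon}=c_{N}(a).
\]
Consequently, the constants in Theorems \ref{main1}, \ref{main2} and \ref{main3} are
optimal. Moreover, the conclusion of Theorem \ref{main1} fails for some $\Omega$ whenever
$a(p_{1},q_{1})>a(p_{2},q_{2})$.
\end{proposition}

\begin{proof}
Let $0<q<p$, and let $l(x')$ be the length of the vertical section of $\Omega$ over $x'$.
For $\phi\in C_{c}^{\infty}(\Omega)$ we apply the one-dimensional inequality on each
section, and then H\"older's inequality in $x'$:
\[
\int_{\Omega}|\phi|^{q}\dd x\leq\Lambda_{p,q}(I)^{-\frac{q}{p}}
\Big(\int l^{1+a}\dd x'\Big)^{1-\frac{q}{p}}\Big(\int_{\Omega}|\nabla\phi|^{p}\dd x\Big)^{\frac{q}{p}}.
\]
Thus $\ell_{p,q}(\Omega)^{a}\leq\int l^{1+a}\dd x'\big/\int l\dd x'$, which gives
\[
\ell_{p,q}(S_{\varepsilon})\leq2\varepsilon\qquad\mathrm{and}\qquad
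\ell_{p,q}(C_{\varepsilon})\leq2\varepsilon c_{N}(a).
\]

For a lower bound we use P\'olya's test function \cite{Polya}. Let $d$ be the distance to
$\partial\Omega$, let $|\partial\Omega|$ be the perimeter, and put
$m(x):=|\{d>d(x)\}|/|\Omega|$. Then $m$ is uniformly distributed in $(0,1)$, it equals $1$
on $\partial\Omega$, and $|\nabla m|\leq|\partial\Omega|/|\Omega|$ by convexity. Testing
(\ref{Lam}) with $U(m)$ we obtain
\[
\ell_{p,q}(\Omega)\geq2|\Omega|/|\partial\Omega|.
\]

These three estimates extend to $q=0$ and $q=p$ by passing to the limit, and they prove
the assertion about $S_{\varepsilon}$. For $0<\delta<1$ the cone $C_{\varepsilon}$ contains
the slab $\{|x'|<\delta,\ |y|<(1-\delta)\varepsilon\}$, and $\ell_{p,p}$ grows with the
domain. Hence $\ell_{p,p}(C_{\varepsilon})/2\varepsilon\rightarrow1$, and Theorem
\ref{main3} gives the assertion about $C_{\varepsilon}$.

The two limits show that Theorems \ref{main1} and \ref{main3} are optimal. They also prove
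the last claim, because $c_{N}$ is strictly increasing.

It remains to consider Theorem \ref{main2}. Approximating the cones, we find smooth
normalized convex domains along which $\ell_{p,q}/\ell_{p,p}\rightarrow c_{N}(a)$. The
chain of inequalities in the proof of Theorem \ref{main3} shows that equality is
approached in (\ref{mom}) for $k=a$. Since $\Psi\geq(1-t)^{N}$, this forces $\Psi$ to
converge in measure to $(1-t)^{N}$. By dominated convergence, equality is then approached
in (\ref{mom}) for every $k>0$.
\end{proof}

\begin{corollary}
Every bounded convex domain satisfies (\ref{polya}), (\ref{mtm}) and
\[
L_{p}\leq\frac{\Lambda_{p,0}(\Omega)}{\lambda_{p}(\Omega)}\leq
L_{p}\,e^{p(\frac12+\cdots+\frac1N)},\qquad\mathrm{where}\quad
L_{p}:=\frac{2^{p}e^{p-1}\Gamma(1/p')^{p}}{p'\pi_{p}^{p}}.
\]
None of the five constants can be improved.
\end{corollary}

\begin{proof}
From (\ref{formula}) we have $\Lambda_{p,1}(I)=2^{p}(p'+1)^{p-1}$ and
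$\Lambda_{p,0}(I)=L_{p}\pi_{p}^{p}$. Theorems \ref{main1} and \ref{main3} give
$c_{N}(a)\leq\ell_{p,q}/\ell_{p,p}\leq1$. For $q=1$, where $a=p'$, this is (\ref{polya}),
and for $q=0$ it is the displayed estimate. Inequality (\ref{mtm}) is Theorem \ref{main2}
with $q=s=1$. Optimality follows from Proposition \ref{thin}.
\end{proof}

\begin{remark}
One case of the comparison problem at fixed $p$ is left open. If $0\leq q_{1}<q_{2}<p$ and
$a_{i}=a(p,q_{i})$, our results show that the supremum of $\ell_{p,q_{1}}/\ell_{p,q_{2}}$
over convex domains is $1$. For the infimum they only show that it lies between
$c_{N}(a_{1})$ and $c_{N}(a_{1})/c_{N}(a_{2})$. We expect the second value, but we have no
proof of this.
\end{remark}

\end{document}
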